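\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\pos}{\mathrm{pos}}

\begin{document}

\title[Internal tree-models]{Internal Tree-models: Deciding Isomorphism of Unary Automatic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isomorphism of automatic structures is highly undecidable, which raises the question whether it becomes decidable over a one-letter alphabet. This has been known for graphs of finite degree, equivalence structures, linear orders and trees. We prove it for all unary automatic structures of any finite signature. More generally, for every structure interpreted by MSO formulas in a regular countable word, we compute a sentence of MSO with a finiteness predicate that describes the structure up to isomorphism. The tool is a decomposition resembling the tree-models behind shrub-depth, chosen so that it can be defined inside the structure it represents.
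\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the isomorphism problem for infinite structures given by finite automata. A structure is \emph{automatic} \cite{KN95} if its elements are the words of a regular language and its relations are recognized by automata reading their arguments synchronously. Such structures have decidable first-order theories, but their isomorphism problem is $\Sigma^1_1$-complete \cite{KNRS}. It stays undecidable for equivalence structures \cite{KLL}, even when the universe is a language of polynomial growth \cite{GK}.

At the bottom of this scale are the \emph{unary} automatic structures, whose elements are words over a single letter \cite{Blu,KR}. Khoussainov, Liu and Minnes \cite{KLM} studied the algorithmic properties of such graphs of finite degree. Liu and Minnes \cite{LM} decided isomorphism of unary automatic equivalence structures, linear orders and trees, using a normal form for each of the three classes. These works leave the general case open, already for graphs, and to our knowledge it has not been settled since.

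A second line of research concerns the \emph{prefix-recognizable} structures, those with a monadic second-order (MSO) interpretation in the infinite binary tree \cite{BCL}. They include the unary automatic ones. Courcelle \cite{Cou90} showed that equational graphs, a subclass of bounded tree-width, are characterized by monadic sentences, and deduced that their isomorphism is decidable. This covers unary automatic graphs of finite degree. Isomorphism is also decidable for regular countable words, by Thomas \cite{Tho}, and for regular generalized trees, by Courcelle \cite{Cou17}. None of these results applies to arbitrary dense graphs.

\smallskip
Our approach has a parallel in the theory of finite dense graphs. Ganian, Hlin\v{e}n\'y, Ne\v{s}et\v{r}il, Obdr\v{z}\'alek and Ossona de Mendez \cite{GHNOO} proved that an MSO interpretation in trees of bounded height can be replaced by a \emph{tree-model}. There, adjacency depends only on finitely many colours and on the level at which two leaves meet. Their proof builds on \cite{GH} and decides every adjacency inside one small kernel of the tree. A regular word is also a tree of bounded height, though with infinitely many, linearly ordered children. We state our result in terms of tree-models, and use finite kernels in a similar role, level by level.

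To decide isomorphism we need more than some tree-model, since a presentation carries information which the structure does not see. Two disjoint rays can be enumerated at any relative speed, and the edges of an infinite matching in any order. We therefore look for an \emph{internal} tree-model, one that is MSO-definable in the structure after a suitable colouring. It retains the order of the presentation where the structure can detect it and discards it elsewhere.

We show that every structure interpreted in a regular word has an internal tree-model (Theorem~\ref{thm:main}). Hence it is characterized by a computable sentence, and its isomorphism with any given prefix-recognizable structure is decidable (Theorem~\ref{thm:iso}). This settles the unary automatic problem in every finite signature (Corollary~\ref{cor:unary}), and it contains the theorem of Thomas.

Two ideas are borrowed. Deciding isomorphism by a sentence which guesses a decomposition is Courcelle's strategy \cite{Cou90}. Recovering the order of idempotent factors from a graph, with the help of their residues modulo a constant, goes back to Boja\'nczyk, Grohe and Pilipczuk \cite{BGP}, who treat finite graphs of bounded linear clique-width; see Siebertz \cite{Sie} for recent work on bounded clique-width. What we add is a treatment of infinite structures, of densely ordered factors and of relations of any arity. It rests on a product of finite substructures and on factorization into primes.

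\subsection*{Paper organization}
Section~\ref{sec:defs} fixes the notation for words and logic. Section~\ref{sec:models} introduces internal tree-models and proves their basic properties. Section~\ref{sec:main} constructs them and derives the decidability results. Section~\ref{sec:notes} lists what remains open.

\section{Common Definitions}\label{sec:defs}

A \emph{structure} has a finite relational signature and a countable, possibly finite or empty, universe. We write $A$ also for the universe, and $A[X]$ for the substructure induced on $X$. If $Z\subseteq A$ is finite and disjoint from $X$, then $A[X;Z]$ is the structure on $X$ with all relations obtained from a relation of $A$ by fixing some of its arguments (possibly none, but not all) to elements of $Z$. The \emph{atomic type} of a tuple \emph{over $Z$} is the set of atomic formulas with parameters in $Z$ that it satisfies. In expressions such as $R(\bar x,\bar y)$, the groups of arguments may be interleaved in any fixed way.

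\subsection{Regular words}

A \emph{word} is a countable linear order whose elements, the \emph{positions}, carry letters from a finite alphabet. Besides concatenation we use the powers $U^\omega=UU\cdots$ and $U^{\omega^*}=\cdots UU$, and shuffles. The \emph{shuffle} of $U_1,\dots,U_s$ is obtained by splitting $\Q$ into $s$ dense sets, the \emph{sorts}, and replacing each point of the $j$-th sort by a copy of $U_j$. By the back-and-forth argument the result is unique up to isomorphism, and every nonempty open interval of $\Q$ yields a copy of the same word.

\begin{defi}[Regular word]
Let $\cW_0$ consist of the finite nonempty words. Let $\cW_{d+1}$ consist of the finite nonempty concatenations of words $U$, $U^\omega$, $U^{\omega^*}$ and shuffles of $U_1,\dots,U_s$, where $U,U_1,\dots,U_s\in\cW_d$. A word is \emph{regular} if it belongs to some $\cW_d$. It is given to an algorithm as a term in these operations.
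\end{defi}

Each $\cW_d$ is closed under concatenation and reversal.

\subsection{MSO logic and presentations}

Our formulas are those of MSO with an additional predicate $\Fin(X)$, true of the finite sets. On words this predicate can be eliminated, because a set is finite exactly when each of its nonempty subsets has a least and a greatest element. \emph{Definable} means definable by a formula without parameters. \emph{Definable with parameters} allows finitely many subsets of the universe as parameters.

A tuple of positions is \emph{marked} in a word by putting a new unary predicate on each entry; an interval of the word inherits the marks it contains. The \emph{$q$-type} of a marked word is the set of its true $\Fin$-free sentences of quantifier rank at most $q$. For every formula $\varphi(\bar x)$ and all large enough $q$, the truth of $\varphi$ depends only on the $q$-type of the word with $\bar x$ marked. We use the following classical facts.

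\begin{fact}[\cite{Rab,She}]\label{fact}
\leavevmode
\begin{enumerate}
\item[a)] For a fixed alphabet and number of marks there are finitely many $q$-types, and each is defined by a sentence.
\item[b)] The $q$-type of a concatenation is determined by the $q$-types of the factors.
\item[c)] It is decidable whether a given sentence holds in a given regular word. It is also decidable whether it holds in the infinite binary tree, where $\Fin$ is definable too.
\end{enumerate}
\end{fact}

\begin{defi}[Presentation]
A structure is \emph{presented in} a word $W$ if its universe is a definable set of positions and its relations are definable in $W$. We denote by $\cA_d$ the class of structures isomorphic to one presented in a word of $\cW_d$.
\end{defi}

Interpretations which make $k$ copies of each position give nothing more, as each letter can be replaced by $k$ letters. If we identify the word $1^n$ with the number $n$, then B\"uchi's translation of automata into formulas \cite{Buc} effectively presents every unary automatic structure in the word $a^\omega$. (If several words name one element, keep the shortest. Functions are replaced by their graphs.) So all unary automatic structures belong to $\cA_1$.

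\begin{lem}\label{lem:local}
Let $U\in\cW_d$ be an interval of a word $W$. Let the universe and the relations of a structure $C$ be the restrictions to $U$ of relations defined in $W$ by formulas with finitely many positions as parameters. Then $C\in\cA_d$.
\end{lem}

\begin{proof}
Giving one position a new letter keeps a word in $\cW_d$. This follows by induction on $d$, since it turns $V^\omega$ into $V^iV'V^\omega$, symmetrically for $V^{\omega^*}$, and it turns a shuffle $S$ into $SV'S$. We may thus absorb the parameters into the letters. By Fact~\ref{fact}\,b), whether a tuple from $U$ satisfies a formula in $W$ depends only on its $q$-type in $U$, for large $q$. By a), this condition is definable in $U$.
\end{proof}

\section{Capturing Height of Infinite Structures}\label{sec:models}

The children of a node in a finite tree-model are unordered. In the infinite setting we allow them to be arranged in four ways.

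\subsection{Internal tree-models}

\begin{defi}[Tree-model]
Let $C_1,\dots,C_s$ be structures with disjoint signatures. Each of the following \emph{sums} is a disjoint union of copies of these structures, called \emph{pieces}, with new unary labels telling which $C_j$ a piece is a copy of. In the last three cases the pieces are nonempty and there is a new binary relation $\preceq$.
\begin{itemize}
\item The \emph{finite sum} has one copy of each $C_j$.
\item The \emph{free power} of $C_1$ has infinitely many copies of $C_1$, and $x\preceq y$ says that $x,y$ lie in the same piece.
\item The \emph{$\omega$-power} of $C_1$ has copies of $C_1$ indexed by $\N$, and $\preceq$ compares the indices.
\item The \emph{shuffle} has pieces indexed by $\Q$, the copies of each $C_j$ being dense, and $\preceq$ compares the indices.
\end{itemize}
A \emph{tree-model} is a structure obtained from finite structures by finitely many sums.
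\end{defi}

\begin{defi}[Internal tree-model]
A structure $A$ \emph{reduces to} a structure $A^*$ with the same universe if $A$ is definable in $A^*$, and $A^*$ is definable in $A$ with parameters. A tree-model to which $A$ reduces is an \emph{internal tree-model} of $A$.
\end{defi}

For instance, a ray reduces to the $\omega$-power of a point, and two disjoint rays reduce to the finite sum of two such powers. An infinite matching reduces to the free power of an edge. Reduction is transitive, by substitution of formulas.

\begin{prop}\label{prop:sums}
If $C_1,\dots,C_s$ have internal tree-models, then so has each of their sums.
\end{prop}

\begin{proof}
Take the same sum of the tree-models. The pieces and their labels are definable in both sums, so the definitions in either direction can be relativized to each piece. Each parameter is replaced by the union of its copies in the pieces.
\end{proof}

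\begin{prop}\label{prop:list}
There is a computable list of sentences, each having at most one countable model up to isomorphism, such that every structure with an internal tree-model satisfies one of them.
\end{prop}

\begin{proof}
From a term for a tree-model $M$ we first compute a sentence $\chi_M$ whose countable models are exactly the copies of $M$. This is clear for finite $M$. For a sum of $M_1,\dots,M_s$, the sentence says that the labels and $\preceq$ arrange the pieces as required, that the relations of the $j$-th signature hold only inside pieces labelled $j$, and that each such piece satisfies $\chi_{M_j}$.

Each arrangement is expressible. In a free power, some infinite set meets every piece at most once. In an $\omega$-power, $\preceq$ is a nonempty total quasi-order without a last piece, and every bounded set meeting each piece at most once is finite. In a shuffle, the pieces form a dense order without endpoints in which every label is dense. In the last case uniqueness follows from countability.

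Now enumerate all triples $(M,I,J)$, where $I$ is a list of formulas defining the relations of some signature $\sigma$ from those of $M$, and $J$ is a list of formulas defining the relations of $M$ from $\sigma$ and set variables $\bar X$. To such a triple assign the $\sigma$-sentence
\begin{quote}
``there are $\bar X$ such that the structure defined by $J$ satisfies $\chi_M$, and applying $I$ to it gives back the original relations''.
\end{quote}
Every countable model of this sentence is isomorphic to $I(M)$. A structure which reduces to $M$ by means of $I$ and $J$ satisfies it.
\end{proof}

\subsection{Finite kernels}

The next lemma is our counterpart of deciding adjacency in a reduced tree \cite{GHNOO}.

\begin{lem}\label{lem:kernel}
Let $A$ be presented in $W=W_1\cdots W_m$, and let $P_i=A\cap W_i$. There is a finite set $Z\subseteq A$ such that $A$ is definable without quantifiers in the finite sum of the structures $A[P_i;Z\setminus P_i]$. In particular, $A$ reduces to this sum. Its $i$-th summand is presented in $W_i$.
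\end{lem}

\begin{proof}
Let $r$ be the maximum arity and let $q$ be large enough for the presentation. For each $i$ and each $q$-type of $W_i$ marked by at most $r$ elements of $P_i$, put one tuple realizing it into $Z$.

Suppose that tuples $\bar x,\bar x'$ from $P_i$ have the same atomic type over $Z\setminus P_i$, and consider a relation $R$ and a tuple $\bar y$ outside $P_i$. Replace the part of $\bar y$ in each $P_j$ by its representative in $Z$. By Fact~\ref{fact}\,b), this changes the truth of neither $R(\bar x,\bar y)$ nor $R(\bar x',\bar y)$. Hence these two are equivalent. Exchanging one part at a time, we see that the atomic type of a tuple in the sum determines which relations of $A$ hold on it. The last claim follows from Fact~\ref{fact}\,a) and b).
\end{proof}

\begin{lem}\label{lem:classes}
Let $T$ be presented in a regular word $W$, and let $\sim$ be an equivalence on $T$ definable in $W$. The substructures induced on the classes of $\sim$ fall into finitely many isomorphism types.
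\end{lem}

\begin{proof}
We cut $W$ recursively into intervals, called \emph{nodes}, following its term. A concatenation is cut into its factors, $V^\omega$ into $V$ and $V^\omega$, and $V^{\omega^*}$ symmetrically. A shuffle $S$ of $V_1,\dots,V_s$ is cut into $S,V_1,S,\dots,V_s,S$. Here we enumerate the copies of the $V_j$ when the shuffle is first met, and always cut out the earliest copy still present in the node. Every position then lies in finitely many nodes, the last being a singleton. There are finitely many nodes up to isomorphisms that respect their partitions into children.

Let $q$ be large enough for $T$ and $\sim$. It suffices to consider a class $C$ with at least two elements. The smallest node $N$ containing $C$ has distinct children $N_1,N_2$ with elements $x\in C\cap N_1$ and $y\in C\cap N_2$. Every $x'\in N_1$ with the same $q$-type in $N_1$ as $x$ satisfies $x'\sim y$, and so belongs to $C$.

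Record the isomorphism type of $N$ with its children, the $q$-types of the parts of $W$ before and after $N$, the index of $N_1$, and the $q$-type of $x$ in $N_1$. There are finitely many such records. If another class $C'$ has the same record, then the isomorphism between the two nodes preserves $\sim$ and the relations of $T$, by Fact~\ref{fact}\,b). It takes $x$ into $C'$ by the previous paragraph, and hence it maps $C$ onto $C'$.
\end{proof}

\section{Tree-models and MSO Interpretations}\label{sec:main}

We now come to the structural result of the paper.

\begin{thm}\label{thm:main}
Every structure presented in a regular word has an internal tree-model.
\end{thm}

The proof is by induction on the height of the word. Lemma~\ref{lem:kernel} handles concatenation, and reversal exchanges the two powers. Two cases remain, and we treat them together for as long as possible. Until the end of Subsection~\ref{sub:omega}, let $A$ be a nonempty structure presented in a word $W$, where
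\begin{itemize}
\item[$(\omega)$] $W=U^\omega$ with $U\in\cW_d$, or
\item[$(\eta)$] $W$ is the shuffle of $U_1,\dots,U_s\in\cW_d$.
\end{itemize}
Let $r\ge1$ bound the arities in $A$, and let $q\geq1$ be large enough for the presentation. In case $(\omega)$ the $q$-types form a finite semigroup, so after replacing $U$ by a power we may assume that $U$ and $UU$ have the same $q$-type.

\subsection{Contexts and products}

The copies of $U$, or of the $U_j$, that form $W$ are its \emph{columns}. They are indexed by $\N$ or by $\Q$. We write $X\ll Y$ if some column lies strictly after all elements of $X$ and strictly before all elements of $Y$.

The \emph{shape} of a tuple lists, in order, the $q$-types of the columns which it marks, and tells which of these columns are adjacent. There are finitely many shapes of each length. Two tuples of $W$ are \emph{alike} if they have the same shape and, in case $(\omega)$, both meet or both avoid column $0$. Alike tuples satisfy the same formulas of the presentation. Indeed, in case $(\omega)$ all nonempty finite runs of unmarked columns have the same $q$-type and the final run is a copy of $W$. In case $(\eta)$ every maximal run of unmarked columns is a copy of $W$.

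We define an auxiliary structure $T$. In case $(\omega)$, the universe of $A$ meets every column $i\ge1$ in the same set $B\subseteq U$. The universe of $T$ is then $B\times\Z$, so that $T$ and $A$ have the same elements in the columns $i\geq1$. A \emph{shift} is a translation of the column indices. In case $(\eta)$, the universe of $T$ is that of $A$, and a \emph{shift} is a map induced by an order automorphism of $\Q$ preserving the sorts.

Take a relation $R$ of $A$ and split its arguments into three groups, the middle one nonempty. For a tuple $\bar u$ of $A$ and a tuple $\bar v$ of $T$, filling the first and the third group, put
\[
T\models R_{\bar u,\bar v}(\bar x)\quad\iff\quad A\models R(\bar u,\bar x',\bar v').
\]
Here $\bar x',\bar v'$ are any shifts of $\bar x,\bar v$ with $\bar u\ll\bar x'\ll\bar v'$, avoiding column $0$ in case $(\omega)$. All choices give alike tuples, so the definition is unambiguous. For the same reason only finitely many distinct relations arise, and these are the relations of $T$.

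The atomic type of a tuple in $T$ depends only on its shape. In particular, shifts are automorphisms of $T$. Moreover, $T$ is presented in the regular word $\widehat W$ formed by its columns, each prefixed by a new letter $\#$. These prefixed columns belong to $\cW_d$.

\begin{lem}\label{lem:context}
In case $(\eta)$, the structure $T$ is definable in $A$ with parameters. In case $(\omega)$, the same holds for the restriction of $T$ to the columns $i\ge c$, for some $c\ge1$.
\end{lem}

\begin{proof}
Choose a finite kernel $Z\subseteq A$ which contains a tuple alike to each tuple of $A$ of length at most $r$. Suppose that $\bar y,\bar y'$ have the same atomic type over $Z$ and that $Z\cup\bar w\ll\bar y\cup\bar y'$. Replacing $\bar w$ by an alike tuple from $Z$ shows that
\begin{equation}\label{eq:far}
A\models R(\bar w,\bar y)\leftrightarrow R(\bar w,\bar y').
\end{equation}

Fix a relation $R_{\bar u,\bar v}$. Take a cofinal sequence $Z\ll\bar v_1\ll\bar v_2\ll\cdots$ of shifts of $\bar v$, and let $V$ be the set of their entries. All $\bar v_k$ have the same atomic type $t$ over $Z$. Let $R'(\bar w)$ say that $R(\bar w,\bar v_k)$ holds for all large $k$. For each $\bar w$, all but finitely many elements $y\in V$ satisfy $\bar w\ll y$. So by \eqref{eq:far}, $R'(\bar w)$ is equivalent to
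\begin{quote}
``for every finite set $Y$ there is a tuple $\bar y$ in $V\setminus Y$, of atomic type $t$ over $Z$, such that $R(\bar w,\bar y)$''.
\end{quote}
Thus $R'$ is definable with parameters. (If $\bar v$ is empty, take $R'=R$.)

In case $(\omega)$, choose one $\bar u$ for each of the finitely many relations of $T$, and let $c$ be such that all of them are $\ll$ column $c$. From column $c$ on, $R_{\bar u,\bar v}(\bar x)$ is just $R'(\bar u,\bar x)$.

In case $(\eta)$, the mirror image of \eqref{eq:far} holds as well. Consequently $R'(\bar y,\bar x)$ depends only on $\bar x$ and on the atomic type of $\bar y$ over $Z$, whenever $\bar y\ll Z\cup\bar x$. We can therefore eliminate $\bar u$ in the same way as $\bar v$, using a coinitial sequence of its shifts.
\end{proof}

The purpose of adding the contexts $\bar u,\bar v$ is to obtain a product. Let $C,C'$ be finite structures with disjoint universes, both embeddable in $T$. Embed them onto sets $X\ll Y$, and let $C*C'$ be the structure on $C\cup C'$ pulled back from $T[X\cup Y]$.

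\begin{lem}\label{lem:product}
The product $C*C'$ does not depend on the embeddings. It is associative, and it commutes with isomorphisms and with taking induced substructures.
\end{lem}

\begin{proof}
Let $X\ll Y$ and $X'\ll Y'$, and let $f\colon T[X]\to T[X']$ and $g\colon T[Y]\to T[Y']$ be isomorphisms. Shifting $Y$ or $Y'$ to the right changes no shapes, so we may assume $X\cup X'\ll Y\cup Y'$. Take nonempty tuples $\bar x$ in $X$ and $\bar y$ in $Y$.

We can absorb $\bar y$ into the right context. Namely, if $\bar v'$ consists of $\bar y$ followed by a distant shift of $\bar v$, then $R_{\bar u,\bar v}(\bar z,\bar y)$ is equivalent to $R_{\bar u,\bar v'}(\bar z)$ for all $\bar z\ll\bar y$. As $f$ preserves the latter relation, $R_{\bar u,\bar v}(\bar x,\bar y)$ is equivalent to $R_{\bar u,\bar v}(f\bar x,\bar y)$. Absorbing a shift of $f\bar x$ into the left context shows likewise that this is equivalent to $R_{\bar u,\bar v}(f\bar x,g\bar y)$. Hence $f\cup g$ is an isomorphism.

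Both bracketings of a triple product are induced on $X\cup Y\cup Y''$ for some $X\ll Y\ll Y''$. The other assertions are immediate.
\end{proof}

In particular, for disjoint sets of bounded size, the condition $T[X\cup Y]=T[X]*T[Y]$ is expressed by a quantifier-free formula on their elements.

\subsection{Cells and tracks}

Call a set $X\subseteq T$ with $1\le|X|\le r$ a \emph{prime} if it has no partition into nonempty sets $X_1,X_2$ with $T[X]=T[X_1]*T[X_2]$. A prime occupies consecutive columns; in case $(\eta)$ this means a single column. The \emph{type} of a prime $X$ is the isomorphism type of $T[X]$, and there are finitely many types. Two types, possibly equal, \emph{commute} if $C*C'=C'*C$ for disjoint structures $C,C'$ of these types.

\begin{defi}[Cells and tracks]
Let $\Gamma$ be the graph on $T$ joining any two elements of a common prime. Its connected components are the \emph{cells}. A cell is \emph{bounded} if it meets finitely many columns. Two cells, possibly equal, are \emph{linked} if one contains a prime and the other a prime whose types do not commute. A cell is \emph{free} if it is bounded and linked to no cell. Divide the remaining cells into the connected components of the linking relation. The union of the cells in one component is a \emph{track}.
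\end{defi}

A ray gives one unbounded cell, which is a track. The order $(\N,<)$ gives one track made of singleton cells. The edges of an infinite matching give free cells. The next lemma shows that, in general, tracks and free cells do not interact.

\begin{lem}\label{lem:factor}
Let $X\subseteq T$ with $|X|\le r$ be partitioned into $X_1,\dots,X_m$ so that no track and no free cell meets two of the parts. Then $T[X]=T[X_1]*\cdots*T[X_m]$.
\end{lem}

\begin{proof}
By repeated splitting, $T[X]$ is a product of structures induced on primes. Each of these primes lies in one cell, and so in one part. Primes from different parts have commuting types, because their cells are not linked. By swapping neighbouring factors, we bring together first those in $X_1$, then those in $X_2$, and so on. Restricting the resulting identity to $X_j$ shows that the $j$-th group of factors has the product $T[X_j]$.
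\end{proof}

\begin{lem}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item[a)] There are finitely many unbounded cells. In case $(\omega)$, each is invariant under a nonzero shift, and the bounded cells span a uniformly bounded number of columns.
\item[b)] There are finitely many tracks. Each is definable in $\widehat W$ with finitely many positions as parameters, and is preserved by every shift that preserves all unbounded cells.
\item[c)] The free cells induce finitely many structures up to isomorphism, and these belong to $\cA_d$.
\end{enumerate}
\end{lem}

\begin{proof}
The relation of lying in the same cell is definable in $\widehat W$. Let $q'$ be large enough for it.

a) In case $(\eta)$ every cell lies in one column. In case $(\omega)$, cut $\widehat W$ between two columns, and say that a cell \emph{crosses} the cut if it has elements on both sides. If $x$ lies on the left in a crossing cell, then this cell contains every element with the same $q'$-type as $x$ in the left part. So a finite number $N$ of cells cross the cut, and $N$ is the same for all cuts by shift invariance.

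Every cell that meets two columns is a shift of one of these $N$ cells. This bounds the span of the bounded cells. If $C$ is unbounded, then its shifts by $0,1,\dots,N$ all cross one distant cut, and two of them coincide. Hence $C$ is invariant under a nonzero shift, and is itself one of the $N$ cells.

b) If a type $\pi$ fails to commute with a type $\pi'$, then all cells containing a prime of type $\pi$ are linked to a common cell, and so lie in one track. A track is therefore the union of some unbounded cells and of all cells containing a prime with its type in a certain set. All assertions follow.

c) Apply Lemma~\ref{lem:classes} to $T$ and its cells. A free cell is defined by any one of its elements and lies in finitely many consecutive columns, so Lemma~\ref{lem:local} applies to it.
\end{proof}

It remains to recover, inside $A$, the order of the columns along each track.

\subsection{Shuffles}

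\begin{lem}\label{lem:shuffle}
In case $(\eta)$, the structure $A$ reduces to a finite sum of free powers and shuffles of members of $\cA_d$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:context} we may use the relations of $T$, and hence the cells, in our definitions. Give the columns three colours so that every combination of a sort and a colour is dense, and take these colours as parameters.

Fix a track $D$. For $x,y\in D$, write $x\to y$ if $x$ and $y$ have different colours, and their cells contain primes $X$ and $Y$, respectively, of non-commuting types with $T[X\cup Y]=T[X]*T[Y]$. The relation $\to$ is definable with parameters. It implies $x\ll y$, since otherwise $Y\ll X$ and $T[X\cup Y]$ would be the other product.

Conversely, let $x\ll y$ in $D$. There is a sequence of cells $C_0\ni x,\,C_1,\dots,C_\ell\ni y$ in which consecutive cells are linked. We may assume $\ell\ge2$, by going back and forth once if $\ell=1$. Shifting a cell does not affect its links. So we can shift $C_1,\dots,C_{\ell-1}$ individually to get $C_0\ll C_1\ll\dots\ll C_\ell$, with consecutive cells of different colours. Thus $\ll$ is, on $D$, the transitive closure of $\to$, and it is definable with parameters.

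By Lemma~\ref{lem:cells}\,b), $D$ is invariant under all shifts. The nonempty intersections of $D$ with the columns, taken with the structure induced by $T$ and labelled by their sorts, therefore form a shuffle. Its pieces are in $\cA_d$ by Lemma~\ref{lem:local}. The free cells of each isomorphism type form a free power, as they have infinitely many distinct shifts.

Let $A^*$ be the finite sum of these shuffles and free powers. We have shown that it is definable in $A$ with parameters. The atomic type of a tuple in $A^*$ determines the relations of $T$ on it: inside a track we take the product over the columns in their order, and then we apply Lemma~\ref{lem:factor}. Since the relations of $A$ are those of $T$ with empty contexts, $A$ is definable in $A^*$.
\end{proof}

\subsection{Powers}\label{sub:omega}

Assume case $(\omega)$. Replacing $U$ by $U^p$ merges $p$ consecutive columns into one, and does not change $T$, the product, the cells or the tracks. By Lemma~\ref{lem:cells}, a suitable $p$ achieves the following:
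\begin{itemize}
\item every track is invariant under all shifts, and so meets every column;
\item every prime and every bounded cell lies within two consecutive columns.
\end{itemize}
We assume this from now on, and take $c$ from Lemma~\ref{lem:context}.

\begin{lem}\label{lem:order}
There is $c'\ge c$ such that, on each track restricted to the columns $i\ge c'$, the quasi-order comparing column indices is definable in $A$ with parameters.
\end{lem}

\begin{proof}
Let $\pos(X)$ be the first column met by a prime $X$. We extend $\Gamma$ to a graph $\Delta$ as follows. Whenever primes $X,Y$ have non-commuting types and $\pos(Y)-\pos(X)\in\{3,4\}$, join every element of $X$ to every element of $Y$. The graph $\Delta$ is invariant under shifts and definable in $\widehat W$. The ends of each edge are at most $5$ columns apart.

\smallskip
First, every track $D$ is a connected component of $\Delta$. Indeed, no edge leaves $D$. Let $\pi,\pi'$ be non-commuting types. Primes of both types occur with every value of $\pos$. All primes of type $\pi$ with $\pos\in\{i,i+1\}$ are joined to a prime of type $\pi'$ with $\pos=i+4$. Every prime of type $\pi'$ is joined to one of type $\pi$. So all primes of these two types lie in one component, and hence so do any two linked cells.

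\smallskip
Second, $\Delta$ is definable in $A$ with parameters on the columns $i\ge c$. For $\Gamma$ this follows from Lemma~\ref{lem:context}. Fix $\pi,\pi'$ as above and $\delta\in\{3,4\}$. Colour the columns by their residues modulo $2\delta$; this reveals the residue of $\pos(X)$ for every prime $X$. Fix a residue $a$. Let $X,X'$ range over the primes of type $\pi$ with $\pos\equiv a$, and let $Y,Y'$ range over the primes of type $\pi'$ with $\pos\equiv a+\delta$.

We always have $X\ll Y$ or $Y\ll X$, and the equation $T[X\cup Y]=T[X]*T[Y]$ tells which. Furthermore, $\pos(Y)=\pos(X)+\delta$ holds if and only if $X\ll Y$ and there are no $Y',X'$ with $X\ll Y'\ll X'\ll Y$. This defines the added edges.

\smallskip
Third, there is $w\ge1$ such that any two elements of $D$ in the columns $0,1$ are connected in $\Delta$ within the columns $-w,\dots,w$. Since $D$ is connected, each such element can reach, inside the columns $0,1$, an element with a neighbour outside them. For large $q'$, elements with the same $q'$-type in these two columns of $\widehat W$ have the same neighbours outside. So finitely many outside neighbours suffice for all the elements. We connect them by finitely many paths and choose $w$ to cover these paths.

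\smallskip
Finally, colour the columns by their residues modulo $2w+6$. Let $x\in D$ lie in column $i\ge c+w$. Then $y$ lies in column $i$, or $i+1$, of $D$ if and only if it has the corresponding colour and is connected to $x$ by a path of $\Delta$ that uses only the colours of $i-w,\dots,i+w$. One direction is the third step, shifted by $i$. For the other, no edge can jump over the five consecutive columns with forbidden colours. Transitive closure now gives the quasi-order. As there are finitely many tracks, one $c'$ serves for all.
\end{proof}

\begin{lem}\label{lem:power}
In case $(\omega)$, the structure $A$ reduces to a finite sum of members of $\cA_d$, and of free powers and $\omega$-powers of members of $\cA_d$.
\end{lem}

\begin{proof}
We begin by turning the columns of a track $D$ into pieces. Let $D_i$ be the part of $D$ in column $i$. Choose a finite kernel $K_0\subseteq D_0$ containing a tuple of every shape that is realized in $D_0$ by at most $r$ entries, and let $K_i$ be its shift by $i$. Put
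\[
C_{D,i}=T\Big[D_i\,;\ \bigcup\nolimits_{0<|j|\le 2r}K_{i+j}\Big],
\]
naming the fixed elements by $j$ and by their origin in $K_0$. These structures are copies of a single structure $C_D$. It belongs to $\cA_d$ by Lemmas~\ref{lem:cells}\,b) and~\ref{lem:local}.

\smallskip
\emph{Claim.} For a tuple from $D$ of length at most $r$, its atomic type in $T$ is determined by the order and adjacency of the columns it marks, together with the atomic types of its parts in the structures $C_{D,i}$.

Given two tuples with the same data, move the parts of the second into the columns of the first. This does not change its shape. Then exchange the parts one column at a time. Suppose that $\bar x$ is exchanged for $\bar x'$ in column $i$, and let $\bar y$ be the remaining entries. Replace each part of $\bar y$ by a kernel tuple of the same shape, and shrink each nonempty gap between marked columns to one column, keeping column $i$ in place. The shapes of $\bar x\bar y$ and $\bar x'\bar y$ are unchanged, and $\bar y$ now lies in the sets $K_{i+j}$ with $0<|j|\le2r$. So $\bar x\bar y$ and $\bar x'\bar y$ have the same atomic type, which proves the claim.

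\smallskip
Let $n=c'+2r$. Let $P$ be the part of $A$ in the columns $i<n$, and let $P'$ be the rest. Take the finite set $Z$ given by Lemma~\ref{lem:kernel} for $W=U^nU^\omega$, and let $Z_1$ be its part in the columns $c,\dots,n-1$. Let $E\subseteq T$ be the union of the free cells that meet a column $i<n$. Note that $E\cap P'$ lies in column $n$. We define $A^*$ as the finite sum of
\begin{enumerate}
\item the structure $A[P;Z\setminus P]$;
\item the structure $T[E\cap P';Z_1]$;
\item for each track $D$, the $\omega$-power with the pieces $C_{D,i}$, $i\ge n$;
\item for each isomorphism type of free cells, the free power formed by the free cells of this type contained in $P'$.
\end{enumerate}
These summands partition the universe of $A$. The first two are in $\cA_d$ by Lemma~\ref{lem:local}. In (4), every type occurs infinitely often thanks to shifts, and Lemma~\ref{lem:cells}\,c) applies.

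The structure $A^*$ is definable in $A$ with parameters. The universes of the summands are parameters, the relations of $T$ come from Lemma~\ref{lem:context}, and the cells in (4) are components of $\Gamma$. For (3) we use Lemma~\ref{lem:order}. It also locates the elements of $K_{i+j}$ from any element of $D_i$, once the set of shifts of each element of $K_0$ is a parameter.

\smallskip
It remains to define $A$ in $A^*$. By the choice of $Z$ and the presence of (1), it suffices to define each relation $R(\bar z,\bar x)$, where $\bar z$ is a fixed tuple from $Z\cap P$ and $\bar x$ is a nonempty tuple ranging over $P'$. Since $\bar z$ has fewer than $r$ entries, it misses one of the columns $c,\dots,c+r-1$. Split $\bar z$ at this column into a left part $\bar u$ and a right part $\bar y$, the latter contained in $Z_1$. Then
\[
A\models R(\bar z,\bar x)\quad\iff\quad T\models R_{\bar u,\emptyset}(\bar y,\bar x).
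\]

Let $X$ be the set of entries of $\bar y\bar x$. By Lemma~\ref{lem:factor}, $T[X]$ is the product of its restrictions to $E$, to the tracks, and to the free cells contained in $P'$. The restriction to $E$ is determined by (2), and the restrictions to these free cells by (4). The restriction to a track is determined by (3) and the claim, because $\bar y$ is fixed, and adjacency of pieces and being the first piece are definable in an $\omega$-power. So $R(\bar z,\bar x)$ depends only on finitely many definable properties of $\bar x$ in $A^*$, and it is definable.
\end{proof}

The induction can now be completed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The members of $\cA_0$ are finite, and are their own tree-models. Assume the theorem for $\cA_d$, and let $A$ be presented in $W\in\cW_{d+1}$. By Lemma~\ref{lem:kernel} and Proposition~\ref{prop:sums}, we may assume that $W$ is a word of $\cW_d$, or a single power or shuffle of such words. The first possibility is covered by the induction hypothesis, and reversing $W$ if necessary leaves the cases $(\omega)$ and $(\eta)$. By Lemmas~\ref{lem:shuffle} and~\ref{lem:power}, $A$ reduces to a structure built by sums from members of $\cA_d$. That structure has an internal tree-model by the induction hypothesis and Proposition~\ref{prop:sums}. By transitivity, so has $A$.
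\end{proof}

\subsection{On the isomorphism problem}

We have not checked that the steps above are effective. This is not needed, since a suitable sentence can be found by search.

\begin{thm}\label{thm:iso}
Given a presentation of a structure $A$ in a regular word, one can compute a sentence whose countable models are exactly the structures isomorphic to $A$. Consequently, it is decidable whether $A$ is isomorphic to a second structure $A'$, given by a presentation in a regular word or by an MSO interpretation in the infinite binary tree.
\end{thm}

\begin{proof}
A sentence about $A$ translates effectively into a sentence about the presenting word, so its truth is decidable by Fact~\ref{fact}\,c). Run through the sentences of Proposition~\ref{prop:list} in the signature of $A$ until one holds in $A$. The search ends by Theorem~\ref{thm:main}. The sentence $\psi$ found has no other countable model, up to isomorphism. Hence $A\simeq A'$ if and only if $A'\models\psi$, and the latter is again decidable by Fact~\ref{fact}\,c).
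\end{proof}

Since unary automatic structures are effectively presented in $a^\omega$, we obtain the result announced in the title.

\begin{cor}\label{cor:unary}
The isomorphism problem for unary automatic structures is decidable, uniformly in the finite signature. In particular, it is decidable for unary automatic graphs.
\end{cor}

\section{Concluding notes}\label{sec:notes}

Corollary~\ref{cor:unary} cannot be extended from one-letter universes to all regular universes of polynomial growth, by \cite{GK}. On the other hand, our algorithm is a search and comes with no complexity bound. It would be interesting to know whether the problem is elementary when the input consists of automata.

Theorem~\ref{thm:iso} requires one of the two structures to be presented in a word, and we do not settle the isomorphism problem for two arbitrary prefix-recognizable structures. Our induction uses the fact that, in a power or a shuffle, all nonempty gaps between marked columns look the same. In a branching regular tree, different paths may act differently on types, and the product of Lemma~\ref{lem:product} has no direct analogue. Together with Courcelle's theorem on equational graphs, our result nevertheless suggests the following.

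\begin{conj}
Every prefix-recognizable structure is characterized, among countable structures, by a computable sentence of MSO with the finiteness predicate.
\end{conj}

\end{document}
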